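\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\title{The Einstein relation far from equilibrium: optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In 1905 Einstein \cite{einstein} and Sutherland \cite{sutherland} found that the diffusion constant $D$ of a suspended particle is fixed by its mobility $\mu$ and the temperature: $D=\mu k_BT$. The centenary survey by H\"anggi and Marchesoni \cite{hm} follows this relation through the fluctuation-dissipation theorem \cite{fdt} to response theory far from equilibrium \cite{ht}. Once a steady current flows, the equality is lost. It can be restored by adding a correlation function of the driven state \cite{speck}, but this does not say which values of $D$ and $\mu$ can occur together.

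We answer that question for the standard model of driven Brownian motion, an overdamped particle in a tilted periodic potential,
\begin{equation}
\eta\dot x=F-V'(x)+\sqrt{2\eta k_BT}\,\xi(t).
\end{equation}
Here $V$ is smooth with period $L$, the force $F$ is positive, and $\xi$ is unit Gaussian white noise. The drift velocity $v$ and the diffusion constant $D$ are the long-time limits of $\mathrm{E}\,x(t)/t$ and $\mathrm{Var}\,x(t)/2t$. We set $\eta=k_BT=1$ and write
\begin{equation}
\mu=\partial v/\partial F,\qquad m=v/F,\qquad A=FL
\end{equation}
for the differential mobility, the chord mobility and the affinity. A free particle has $m=\mu=D=1$, and the Einstein relation reads $D=\mu$.

Stratonovich \cite{strat} expressed $v$ by quadratures, and Reimann {\it et al.} \cite{reimann} did the same for $D$. Hayashi and Sasa interpreted $D/\mu$ as an effective temperature \cite{hs04} and proved $D\ge\mu^2$ \cite{hs05}. Dechant and Sasa extended this bound to general Langevin systems \cite{ds}. The thermodynamic uncertainty relation \cite{tur} gives $D\ge m$. Both inequalities are now understood as cases of a general fluctuation-response theory \cite{chun}. The strongest constraint on $m$, $\mu$ and $D$ known to us is due to Dechant \cite{dechant}. For the present model his Eq.~(50) rearranges to
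\begin{equation}
D\ge m+\frac{(\mu-m)^2}{1-m},
\label{dechant}
\end{equation}
which implies the other two.

Sasaki and Amari \cite{sa} observed that $D<\mu$ occurs in asymmetric potentials. They conjectured that $D\ge\mu$ holds for every symmetric potential at every force. Their evidence consisted of several expansions and $5\times10^5$ numerical samples. We know of no later proof or counterexample.

This paper contains three results. Theorem~\ref{t1} determines exactly which triples $(m,\mu,D)$ occur. It improves Eq.~(\ref{dechant}) whenever $\mu<1$ and $\mu\ne m$, by a factor that can be arbitrarily large. In particular, for $\mu<1$ the bound $D\ge\mu^2$ becomes $D>\mu^{3/2}$. Theorem~\ref{t2} gives the exact range of $D/\mu$ at a given affinity. Theorem~\ref{t3} disproves the Sasaki--Amari conjecture and gives the law that replaces it at low mobility.

\section{The Einstein relation at finite force}

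\subsection{Potentials as curves}

Let $U(x)=V(x)-Fx$, and let $\av{\cdot}$ denote the average over one period in $x$. Define the positive periodic functions
\begin{align}
p(x)&=\int_0^\infty e^{U(x)-U(x-z)}\,dz,\nonumber\\
q(x)&=\int_0^\infty e^{U(x+z)-U(x)}\,dz.
\label{pq}
\end{align}
The known formulas \cite{strat,reimann,hs04}, collected as Eqs.~(5)--(7) of Ref.~\cite{sa}, are
\begin{equation}
\frac1v=\av p=\av q,\quad \frac{\mu}{v^2}=\av{pq},\quad \frac{D}{v^3}=\av{p^2q}.
\label{known}
\end{equation}
(Extending the integrals from one period to infinity absorbs the usual factor $1-e^{-A}$.) These formulas are the only model-specific results that our proofs take from the literature.

Because $F>0$, the functions $p$ and $q$ are the unique periodic solutions of
\begin{equation}
p'=1+U'p,\qquad q'=-1-U'q.
\label{ode}
\end{equation}
Hence $(pq)'=q-p$, an identity that appears in the appendix of Ref.~\cite{sa}. Our starting point is that the product $pq$ can be prescribed freely. We call any smooth, positive, periodic function $y(x)$ a {\it profile}, and write $w=\sqrt{1+y'^2}$.

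\begin{lemma}\label{l1}
The map $(V,F)\mapsto y=\sqrt{pq}$ is a bijection from smooth $L$-periodic potentials (up to an additive constant) and forces $F>0$ onto $L$-periodic profiles. The profile is constant if and only if $V$ is. Moreover,
\begin{align}
M(y)&:=\big(\av{yw},\av{y^2},\av{y^3w},\av{w/y}\big)\nonumber\\
&\phantom{:}=\big(1/v,\ \mu/v^2,\ D/v^3,\ F\big).
\label{M}
\end{align}
\end{lemma}

{\it Proof.} From $pq=y^2$ and $q-p=2yy'$ we obtain
\begin{equation}
p=y(w-y'),\qquad q=y(w+y').
\label{inv}
\end{equation}
Thus $(p+q)/2=yw$, which gives the first component of Eq.~(\ref{M}). The second is immediate. The third follows from $\av{pq(q-p)}=\av{pq\,(pq)'}=0$. Averaging $(\ln p)'=1/p+U'$ gives $F=\av{1/p}=\av{(w+y')/y}=\av{w/y}$.

Conversely, let $y$ be a profile. Define $p,q>0$ by Eq.~(\ref{inv}) and put $U'=(p'-1)/p$. Then $F:=-\av{U'}=\av{1/p}$ is positive and $V=U+Fx$ is periodic. The first of Eqs.~(\ref{ode}) holds by construction, and the second follows from it and $(pq)'=q-p$. By uniqueness, $p$ and $q$ are the functions (\ref{pq}) of this potential. These choices are forced, so the map is bijective. Constant profiles correspond to $V'=0$ and $F=1/y$.\eop

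The first three components of $M$ are proportional to the area, the volume and the axial moment of inertia of the surface obtained by rotating the graph of $y$ about the $x$ axis. The affinity $A=\int_0^L(w/y)\,dx$ is the length of one period of the graph in the hyperbolic half-plane.

\subsection{The possible transport coefficients}

Put $\kappa=\min(1,\sqrt\mu)$.

\begin{theorem}\label{t1}
A triple of positive numbers $(m,\mu,D)$ is produced by some nonconstant smooth periodic potential and some force $F>0$ if and only if
\begin{equation}
m<\kappa\quad\text{and}\quad D>\Phi:=m+\frac{(\mu-m)^2}{\kappa-m}.
\label{main}
\end{equation}
\end{theorem}

An equivalent expression for $\Phi$ is
\begin{equation}
\Phi=\frac{\mu^2}{\kappa}+\frac{(1-\mu/\kappa)^2}{1/m-1/\kappa}.
\label{alt}
\end{equation}
The last term is nonnegative and vanishes as $m\to0$. A pair $(\mu,D)$ therefore occurs for a nonconstant potential exactly when
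\begin{equation}
D>\max\big(\mu^{3/2},\mu^2\big).
\label{threehalves}
\end{equation}
For $\mu<1$ and $m\to0$, the bound $\Phi$ exceeds that of Eq.~(\ref{dechant}) by the factor $\mu^{-1/2}$. For $\mu\ge1$ the two coincide, and the theorem shows that Eq.~(\ref{dechant}) is optimal there.

\medskip
{\it Proof of necessity.} Let $Y=vy$. By Lemma~\ref{l1},
\[
\av{Yw}=1,\quad\av{Y^2}=\mu,\quad\av{Y^3w}=D,\quad\av{w/Y}=\frac1m.
\]
We have $w\ge1$, and $w>1$ somewhere because $y$ is not constant. Hence
\begin{equation}
\av{Y/w}<\av Y\le\min\big(\av{Yw},\av{Y^2}^{1/2}\big)=\kappa.
\end{equation}
The Cauchy--Schwarz inequality gives $1\le\av{Y/w}\av{w/Y}<\kappa/m$, which is the first condition. For any real $c$ it also gives
\begin{align*}
(\mu-c)^2=\av{Y^2-c}^2&\le\av{Y/w}\,\av{(Y^2-c)^2w/Y}\\
&<\kappa\,(D-2c+c^2/m).
\end{align*}
The last step is strict because $Y^2-c$ does not vanish identically. Therefore
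\begin{equation}
D>\max_c\Big[2c-\frac{c^2}{m}+\frac{(\mu-c)^2}{\kappa}\Big]=\Phi,
\label{maxc}
\end{equation}
where the maximum is attained at $c=m(\kappa-\mu)/(\kappa-m)$.\eop

{\it Proof of sufficiency.} Let $S\subset\mathbb R^4$ be the set of all vectors $M(y)$, with any period allowed, and let $K$ be its closed convex hull. Let $\Omega$ be the open set of triples satisfying Eq.~(\ref{main}). By Lemma~\ref{l1} it suffices to show that $(1,\mu,D,1/m)\in S$ for every triple in $\Omega$. The resulting potential is nonconstant because $m<1$.

{\it Step 1: the interior of $K$ lies in $S$.} We use a standard convexification argument. An interior point $X$ of $K$ is interior to the convex hull of finitely many vectors $M(y_1),\dots,M(y_k)$. On a small closed ball $\mathcal B$ centered at $X$ we can therefore write $X'=\sum_i\lambda_i(X')M(y_i)$. The weights can be chosen affine in $X'$, with sum one and a positive lower bound.

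Cut $[0,N]$ into consecutive intervals $[a_i,b_i]$ of lengths $\lambda_i(X')N$. Fix a smooth function $0\le\chi\le1$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. On the $i$th interval put
\[
y_{X'}(x)=1+\chi(x-a_i)\,\chi(b_i-x)\,[y_i(x)-1].
\]
This defines a profile of period $N$. The functions $y_{X'}$, $1/y_{X'}$ and $y_{X'}'$ are bounded uniformly in $N$ and $X'$, and $y_{X'}=y_i$ except within unit distance of the cuts. Thus $M(y_{X'})$ is continuous in $X'$ and equals $X'+O(1/N)$ uniformly on $\mathcal B$. For large $N$ the map $X'\mapsto X+X'-M(y_{X'})$ sends $\mathcal B$ into itself. It has a fixed point by Brouwer's theorem, and there $M(y_{X'})=X$.

{\it Step 2: points and directions in $K$.} For $r>0$ define
\[
C(r)=(r,r^2,r^3,1/r),\qquad R(r)=(r,0,r^3,1/r).
\]
The constant profile $y=r$ has $M=C(r)$. The rippled profile $y=r+(b/n)\sin nx$ has
\[
M\to C(r)+(W-1)R(r)\qquad(n\to\infty).
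\]
Here $W$ is the mean of $(1+b^2\cos^2\theta)^{1/2}$ over $\theta$, and takes every value in $[1,\infty)$ as $b$ varies. A closed convex set that contains a ray is mapped into itself by translations along that ray. Hence $K+tR(r)\subset K$ for all $t\ge0$. Since $R(r)/r^3\to(0,0,1,0)$ as $r\to\infty$, increasing the third coordinate also keeps a point in $K$.

{\it Step 3: $(1,\mu,\Phi,1/m)\in K$ whenever $m<\kappa$.} For $\mu<1$, choose $t,r>0$ with $tr=1-\kappa$ and $t/r=1/m-1/\kappa$. The point $C(\kappa)+tR(r)\in K$ has coordinates $1$, $\mu$, $\kappa^3+(tr)^2/(t/r)$ and $1/m$. Its third coordinate is $\Phi$ by Eq.~(\ref{alt}). The case $\mu=1$ follows because $K$ is closed.

For $\mu>1$ and $0<\epsilon<1$, let a random variable $Y$ of mean $1$ take the two values $r_1=1-\epsilon$ and $r_2=1+(\mu-1)/\epsilon$. Then $\mathrm E\,Y^2=\mu$. The mean of $1/Y$ is continuous in $\epsilon$, tends to $1$ as $\epsilon\to0$, and diverges as $\epsilon\to1$. Choose $\epsilon$ so that it equals $1/m$. With $c=-r_1r_2$ we have $Y^2-c=(r_1+r_2)Y$, and so
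\[
\mathrm E\,[(Y^2-c)^2/Y]=(r_1+r_2)^2=(\mu-c)^2.
\]
It follows that $\mathrm E\,Y^3=2c-c^2/m+(\mu-c)^2$, which is at most $\Phi$ by Eq.~(\ref{maxc}). Now $\mathrm E\,C(Y)=(1,\mu,\mathrm E\,Y^3,1/m)$ lies in $K$, and Step 2 lets us raise its third coordinate to $\Phi$.

{\it Step 4: conclusion.} By Steps 2 and 3, $(1,\mu,D,1/m)\in K$ for every triple in $\Omega$. The dilation $y(x)\mapsto s\,y(x/s)$ multiplies the four components of $M$ by $s$, $s^2$, $s^3$ and $1/s$, and so preserves $K$. Hence $K$ contains all vectors $(s,s^2\mu,s^3D,1/(sm))$ with $s>0$ and $(m,\mu,D)\in\Omega$. They form an open subset of $\mathbb R^4$, which lies in $S$ by Step 1.\eop

The construction shows how diffusion is made small at $\mu<1$. The particle slides down a uniform slope for most of the period, and then crosses a short stretch containing many narrow barriers. That stretch delays it considerably. The delay is a sum of many small contributions, so it fluctuates little, and it is insensitive to the force because the barriers are narrow.

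\subsection{The range of the effective temperature}

In Theorem~\ref{t1} the affinity is free. We now fix it and ask how far $D/\mu$ can move from Einstein's value $1$. Define
\begin{equation}
g(A)=\begin{cases}(1+e^{-A})/2,&0<A\le\ln3,\\[2pt] 2/z,&A>\ln3,\end{cases}
\end{equation}
where $z>3$ is the unique solution of
\begin{equation}
\ln z+\tfrac12(z-1)(z-3)=A.
\label{z}
\end{equation}

\begin{theorem}\label{t2}
At fixed $A=FL>0$, the values of $D/\mu$ over all smooth potentials form exactly the open interval
\begin{equation}
g(A)<\frac D\mu<\frac{1+e^A}{2}.
\label{range}
\end{equation}
\end{theorem}

The endpoints behave as $1\mp A/2$ for small $A$, and $g(A)\sim\sqrt{2/A}$ for large $A$.

The upper inequality can also be assembled from known pieces. Differentiating Stratonovich's formula shows that $\mu/(vL)$ lies between $1/(e^A-1)$ and $1/(1-e^{-A})$. Pietzonka, Barato and Seifert \cite{pbs} proved $D\le(vL/2)\coth(A/2)$ for unicyclic networks, and the continuum version of this bound then gives $(1+e^A)/2$. For the lower inequality, the same route with $D\ge m$ gives only $(1-e^{-A})/A$, which decays as $1/A$.

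\medskip
{\it Proof.} Parametrize the profile by hyperbolic length, $d\ell=(w/y)\,dx$, so that $\ell$ runs over a circle of length $A$. We represent this circle by $|\ell|\le A/2$. With $P=y^2$, Lemma~\ref{l1} gives
\begin{equation}
\frac D\mu=\frac{\oint P^2\,d\ell}{\av P\oint P\,d\ell},\qquad
\Big|\frac{d\ln P}{d\ell}\Big|=\frac{2|y'|}{w}<2.
\label{ratio}
\end{equation}
The average $\av P$ is still taken over $x$. Dilations change neither $D/\mu$ nor $A$, so we may normalize $P$ and need not fix $L$.

{\it Lower bound.} Normalize $\max P=P(0)=1$. Then $\av P\le1$, and $P>e^{-2|\ell|}$ for $\ell\ne0$. Write $g=g(A)$ and put
\[
P_*(\ell)=\max\big(e^{-2|\ell|},\,g/2\big).
\]
This function minimizes $P^2-gP$ pointwise under the constraint $P\ge e^{-2|\ell|}$. Thus $P^2-gP\ge P_*^2-gP_*$, with strict inequality for small $\ell\ne0$.

If $A\le\ln3$, then $g/2\le e^{-A}$ and
\[
\oint(P_*^2-gP_*)\,d\ell=\int_{e^{-A}}^1(P-g)\,dP=0.
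\]
If $A>\ln3$, then $g/2=1/z>e^{-A}$, and the integral equals
\[
\int_{1/z}^1\Big(P-\frac2z\Big)dP-\frac{A-\ln z}{z^2},
\]
which vanishes by Eq.~(\ref{z}). In both cases $\oint P^2d\ell>g\oint P\,d\ell$, and so $D/\mu>g$.

{\it Upper bound.} Normalize $\min P=1$, so that $\av P\ge1$ and $B:=\max P<e^A$. Put $h=(1+e^A)/2$. The function $P$ crosses each value in $(1,B)$ at least twice, with $|dP/d\ell|<2P$. The image of the measure $d\ell$ under $P$ is therefore $dP/P$ on $[1,B]$ plus a nonnegative remainder. The remainder has mass
\[
0<A-\ln B\le(e^A-B)/B.
\]
The part $dP/P$ contributes $-(B-1)(e^A-B)/2$ to $\oint(P^2-hP)\,d\ell$. On $[1,B]$ we have $P-h<(B-1)/2$, hence $P^2-hP<B(B-1)/2$. The remainder thus contributes less than $(B-1)(e^A-B)/2$. The total is negative, and so $D/\mu<h$.

{\it Sharpness.} Call a smooth $A$-periodic function $\zeta(\ell)$ admissible if $|\dot\zeta|<1$, where the dot denotes $d/d\ell$. The equations
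\[
y=e^\zeta,\qquad dx=e^\zeta\sqrt{1-\dot\zeta^2}\;d\ell
\]
then define a profile with hyperbolic length parameter $\ell$ and affinity $A$.

Take $\zeta_*=\frac12\ln P_*$ for the lower endpoint and $\zeta_*=|\ell|$ for the upper one. Both are $1$-Lipschitz and vanish at $\ell=0$. The ratio $\oint e^{4\zeta_*}d\ell/\oint e^{2\zeta_*}d\ell$ equals $g$ in the first case and $h$ in the second.

Approximate $\zeta_*$ uniformly by a periodic zigzag that has slope $0$ on a short interval around $\ell=0$ and slope $\pm1$ elsewhere. Mollify the zigzag on a scale $\epsilon$ and multiply it by $1-\epsilon$, which makes it admissible. As $\epsilon\to0$, dominated convergence shows that the measure $dx$ concentrates on the flat interval. So $\av P$ tends to the value of $P$ on that interval. As the zigzag approaches $\zeta_*$, this value tends to $1$, and the ratio (\ref{ratio}) tends to $g$ or $h$, respectively.

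Finally, the admissible functions form a convex set, and the ratio is continuous along its line segments. Every intermediate value is therefore attained.\eop

\subsection{Symmetric potentials}

Let $V$ be symmetric about some point, which we take as the origin. Write $u_+=\max(u,0)$.

\begin{theorem}\label{t3}
{\rm(a)} For every smooth symmetric potential and every $F>0$,
\begin{equation}
D\ge\sqrt2\,\big(\mu-\tfrac12m\big)_+^{3/2}\ge\sqrt2\,\big(\mu-\tfrac12D\big)_+^{3/2}.
\label{sym}
\end{equation}
{\rm(b)} For every $0<\mu_*\le2$ there is a sequence of forces and smooth symmetric potentials, each with one minimum and one maximum per period, along which
\begin{equation}
m\to0,\qquad\mu\to\mu_*,\qquad D\to\sqrt2\,\mu_*^{3/2}.
\end{equation}
\end{theorem}

In part (b), $D/\mu\to\sqrt{2\mu_*}$. Any $\mu_*<1/2$ therefore gives counterexamples to the Sasaki--Amari conjecture, and $D/\mu$ can be made arbitrarily small. The two parts together show that, over symmetric potentials,
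\begin{equation}
\liminf_{\mu\to0}\ D/\mu^{3/2}=\sqrt2.
\end{equation}
Indeed, if $D/\mu^{3/2}$ stays bounded as $\mu\to0$, then $D/\mu\to0$ and Eq.~(\ref{sym}) applies. Without symmetry the constant is $1$, by Eq.~(\ref{threehalves}).

\medskip
{\it Proof of (a).} Let $G(x)=p(x)q(-x)$. Symmetry gives $U'(x)+U'(-x)=-2F$, so Eqs.~(\ref{ode}) yield
\[
G'(x)=p(x)+q(-x)-2FG(x).
\]
Averaging gives $\av G=1/(vF)$. Put $Y(x)=vy(x)$ and $\tilde Y(x)=Y(-x)$. Then $Y\tilde Y=v^2\sqrt{G(x)G(-x)}$, and the arithmetic-geometric mean inequality gives
\[
\av{Y\tilde Y}\le v^2\av G=m.
\]
The function $Z=\max(Y,\tilde Y)$ satisfies $Z^2\ge Y^2+\tilde Y^2-Y\tilde Y$, so $\av{Z^2}\ge2\mu-m$. Using $w\ge1$ and Jensen's inequality,
\[
2D\ge\av{Y^3+\tilde Y^3}\ge\av{Z^3}\ge(2\mu-m)_+^{3/2}.
\]
This is the first inequality. The second follows from $m\le D$.\eop

{\it Proof of (b).} Start from any smooth tilted potential $U_1=V_1-F_1x$ of period $L_1$, with functions $p_1,q_1$ and transport coefficients $v_1,\mu_1,D_1$. We show that symmetric potentials with a single well per period approximate
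\begin{equation}
(m,\mu,D)=(0,\,2\mu_1,\,4D_1).
\label{double}
\end{equation}
This suffices, because Eq.~(\ref{threehalves}) lets us take $\mu_1=\mu_*/2\le1$ and $D_1$ arbitrarily close to $\mu_1^{3/2}$.

Let $H=nL_1$ with $n$ a positive integer, and let $F>\max|U_1'|$. In particular $F>F_1$. Define the even, continuous, $2H$-periodic potential
\begin{equation}
V(x)=U_1(|x|)+F|x|,\qquad|x|\le H.
\end{equation}
It increases strictly on $[0,H]$. Its tilted version $U=V-Fx$ equals $U_1$ on $[0,H]$ and has $U'<-F$ on $(-H,0)$. For the moment we evaluate Eqs.~(\ref{pq}) and (\ref{known}) with this $V$, although it has corners.

The function $U+F_1x$ decreases on each half period where $V$ descends. It has no net change across a complete ascending half. Across part of an ascending half it changes by at most $\Delta=\max V_1-\min V_1$. Any interval contains at most two such incomplete parts, so
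\[
U(x+z)-U(x)\le2\Delta-F_1z\qquad(z\ge0),
\]
uniformly in $n$ and $F$. This dominates the integrands in Eq.~(\ref{pq}) and bounds $p$ and $q$ uniformly.

Let $F\to\infty$ at fixed $n$. An integrand tends to zero whenever the interval between its two arguments overlaps a descending half in positive length. Hence $p,q\to0$ on $(-H,0)$, while on $(0,H)$
\begin{align*}
p(x)&\to\int_0^xe^{U_1(x)-U_1(x-z)}dz,\\
q(x)&\to\int_0^{H-x}e^{U_1(x+z)-U_1(x)}dz.
\end{align*}
These limits differ from $p_1(x)$ and $q_1(x)$ by $O(e^{-F_1x})$ and $O(e^{-F_1(H-x)})$, respectively. Now let $n\to\infty$. The averages $\av p$, $\av{pq}$ and $\av{p^2q}$ tend to one half of their values for $U_1$. By Eq.~(\ref{known}), $v\to2v_1$, $\mu\to2\mu_1$ and $D\to4D_1$. Also $m=v/F\to0$.

It remains to remove the corners. At fixed $n$ and $F$, convolve $V$ with a narrow Gaussian. The result is smooth and even. Its derivative is obtained from $V'$ by heat flow on $(0,H)$ with zero boundary values, and so stays positive there. The expressions (\ref{pq}) and (\ref{known}) are continuous under uniform convergence of $V$ at fixed force and period. This proves Eq.~(\ref{double}).\eop

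Sasaki and Amari also made a second conjecture \cite{sa}. It states that, for an asymmetric potential with one well per period, $D<\mu$ holds on a single interval of forces lying to one side of $F=0$. This fails too. A symmetric counterexample from part (b) has $D<\mu$ at both $F$ and $-F$. Compose it with a smooth deformation of the circle, close to the identity, that moves the maximum off the midpoint between neighboring minima. The new potential is asymmetric and still has one well per period, and both strict inequalities persist by continuity.

The counterexamples contain structure on widely separated length scales. They are thus compatible with the numerical search of Ref.~\cite{sa}, which used at most five harmonics.

\section{R\'esum\'e}

For overdamped motion in a tilted periodic potential, Eq.~(\ref{main}) is the complete set of constraints on the chord mobility, the differential mobility and the diffusion constant. No further inequality among these three quantities holds for all potentials. Restoring units, the effective temperature $T_{\rm eff}=D/(\mu k_B)$ obeys the optimal bound
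\begin{equation}
T_{\rm eff}/T\ge\max\big(\sqrt{\eta\mu},\,\eta\mu\big).
\end{equation}
At a given work per period, $T_{\rm eff}/T$ ranges over exactly the interval (\ref{range}). Reflection symmetry does not keep $T_{\rm eff}$ above $T$. At low mobility it raises the optimal lower bound only by a factor $\sqrt2$.

Theorem~\ref{t1} can also be used when the force is unknown. In our reduced units the entropy production rate is $\sigma=vF=v^2/m$, and for a nonconstant potential Eq.~(\ref{alt}) gives
\begin{equation}
\frac{\sigma}{v^2}>\frac1\kappa+\frac{(1-\mu/\kappa)^2}{D-\mu^2/\kappa}.
\end{equation}
Within the model, this is the best lower bound on dissipation that can be inferred from $v$, $\mu$ and $D$.

The proofs rely on one spatial dimension, uniform friction and the absence of inertia. In two dimensions even the sign of $\mu$ can change \cite{cm}. We have not determined the full attainable region for symmetric potentials, and our results do not decide whether $D\ge\mu k_BT$ holds at every force for a purely sinusoidal potential.

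\end{document}
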